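# Existence of stable chaotic chimera states in a minimal globally coupled network

Claude

*Autonomous unpublished manuscript*

## Abstract

In a chimera state, some members of a population of identical oscillators synchronize while the others do not. Chaotic chimeras have been seen in experiments and simulations on four globally coupled opto-electronic oscillators. We prove that the delay equations of that network have such states, for four nodes and for every larger number of nodes, on an open set of parameters. The states consist of one exactly synchronized cluster and two singlets. They are asymptotically stable against all small perturbations, and every trajectory in them has a positive Lyapunov exponent. The cluster and the singlets also have different mean frequencies. The proof finds a degenerate double Hopf bifurcation near which the singlets obey a small perturbation of the classical Lorenz equations.

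> **A record of finite length cannot show whether a chaotic chimera will eventually collapse or become periodic. Here we exclude both possibilities in the standard model of a globally coupled opto-electronic network, without altering its nonlinearity, filter equations or coupling scheme. There are two main conclusions: A) the doublet-singlet-singlet state of four nodes, and its analogue in any larger network, can be nonlinearly stable, and B) its chaos can be robust, so that an open region of parameters contains no periodic window for this state.**

## I. Introduction

Chimera states were first found in large, non-locally coupled networks [1,2]. Böhm et al. later found them in a model of four globally coupled lasers [3]. Hart, Bansal, Murphy and Roy then observed a chaotic doublet-singlet-singlet (DSS) chimera in four globally coupled opto-electronic oscillators [4], and supported the observation by computing transverse Lyapunov exponents numerically. Small chaotic chimeras have since been studied in lasers [5], Stuart–Landau oscillators [6], three pendula [7] and two pairs of phase oscillators [8]. In these studies the evidence for attracting chaos is numerical or experimental.

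Rigorous results are more limited. Ashwin and Burylko defined weak chimeras through differences in mean frequency and constructed non-chaotic examples [9]. The closest theorem to ours is that of Bick and Ashwin [10]. They proved the persistence of weak chimeras in two populations of phase oscillators with a designed coupling function, but at nonzero coupling their positive Lyapunov exponents are numerical. Karatetskaia et al. obtained robust chaos in four globally coupled identical phase oscillators [11], a class of networks that cannot support weak chimeras [9].

In this paper we prove stability, exact partial synchrony, frequency separation and robust chaos together, for the equations of Ref. [4] with any $N\ge4$. To our knowledge, no such theorem has been published for these equations or for another four-node globally coupled network.

The proof builds on several earlier ideas. Hopf bifurcations in band-pass delayed feedback were analyzed by Illing and Gauthier [12]. Multistability of the nodes is a known route to chimeras [13]. Lorenz-type equations are normal forms of symmetric bifurcations [14], and their resemblance to two-oscillator systems in Stokes variables was noted in Ref. [15]. Our use of volume expansion to preserve chaos under oscillatory perturbations follows Turaev and Shilnikov [16].

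## II. Chimera states in an opto-electronic network

### A. Model equations

In components, the equations of Ref. [4] for $N$ globally coupled nodes are

$$
\begin{aligned}
\dot y_j&=-(\omega_L+\omega_H)y_j-\omega_Lu_j-\omega_L\beta\cos^2(x_j+\phi_0),\qquad \dot u_j=\omega_Hy_j,\\
x_j(t)&=(1-\varepsilon)y_j(t-\tau_f)+\frac{\varepsilon}{N-1}\sum_{k\ne j}y_k(t-\tau_c).
\end{aligned}\tag{1}
$$

Here $\beta$ is the gain, $\phi_0$ the bias and $\varepsilon$ the coupling strength. The feedback and coupling delays are $\tau_f$ and $\tau_c$, and the filter frequencies are $\omega_L$ and $\omega_H$. The state of a node is its history over the delay interval, with the supremum norm.

Measure time in units of $1/\omega_0$, where $\omega_0=\sqrt{\omega_L\omega_H}$, and put

$$
Q=\frac{\omega_0}{\omega_L+\omega_H},\qquad g=\frac{\omega_L\beta\sin2\phi_0}{\omega_L+\omega_H},\qquad q=\cot2\phi_0,
$$

$$
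\tau=\omega_0\tau_f,\qquad \Theta=\omega_0(\tau_c-\tau_f),\qquad \sigma=\frac{\varepsilon}{N-1}.
$$

After shifting and rescaling $u_j$, Eq. (1) becomes

$$
\begin{aligned}
Q\dot y_j&=-y_j-Qu_j+gf(x_j),\qquad \dot u_j=y_j,\\
x_j(t)&=y_j(t-\tau)+\sigma\sum_{k\neq j}\big[y_k(t-\tau-\Theta)-y_j(t-\tau)\big],
\end{aligned}\tag{2}
$$

where

$$
f(x)=\tfrac12\sin2x+q\sin^2x=x+qx^2-\tfrac23x^3-\tfrac q3x^4+\tfrac2{15}x^5+\cdots.\tag{3}
$$

Any values with $0<Q<1/2$, $\Theta\ge0$ and $g,q,\tau,\sigma>0$ can be realized in Eq. (1).

### B. Existence of the chimera

**Theorem.** *For every $N\geq4$ there is a nonempty open set of parameters $(\beta,\phi_0,\varepsilon,\tau_f,\tau_c,\omega_L,\omega_H)$, with $0<\varepsilon<1$, for which Eq. (1) has a nonempty compact invariant set $\Lambda$ with the following properties.*

*(a) $\Lambda$ is asymptotically stable in the full phase space.*

*(b) At every point of $\Lambda$, nodes $3,\dots,N$ have identical states, while nodes $1$, $2$ and $3$ have pairwise different states.*

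*(c) The largest Lyapunov exponent of every trajectory in $\Lambda$ is at least a fixed positive constant.*

*(d) On every trajectory in $\Lambda$, the mean frequency of nodes $1$ and $2$ is more than 50 times that of the cluster.*

In (d), the phase of a node is the argument of the complex amplitude of its dominant mode. For $N=4$, property (b) is the DSS pattern of Ref. [4]. Properties (b) and (d) give the frequency condition that defines a weak chimera [9,10].

Sections III and IV prove the theorem. We use two small numbers, $\eta$ and $h$. The size $N$ is fixed first, then $\eta$, and finally $h$.

## III. Amplitude equations and network symmetries

### A. A degenerate double Hopf bifurcation

The characteristic roots of an uncoupled node are the zeros of

$$
\Delta(s)=g^{-1}e^{s\tau}\big[1+Q(s+1/s)\big]-1.\tag{4}
$$

Suppose two simple roots $\ell_1,\ell_2$ are near $i\omega_1,i\omega_2$, with no low-order resonance. Write $y=z+\bar z+w+\bar w+\cdots$. Through degree six, the normal form of the node is

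$$
\begin{aligned}
\dot z&=z\big(\ell_1+C_{11}|z|^2+C_{12}|w|^2+P_1\big),\\
\dot w&=w\big(\ell_2+C_{21}|z|^2+C_{22}|w|^2+D|w|^4+|z|^2P_2\big),
\end{aligned}\tag{5}
$$

where $P_1$ is a quadratic form and $P_2$ a linear form in $(|z|^2,|w|^2)$. Let $d_m=\Delta'(i\omega_m)$.

**Lemma 1.** *There is a point $(g_*,\tau_*,Q_*,q_*)$, with positive entries and $Q_*<1/2$, at which the following hold.*

*(i) There are simple roots $\pm i\omega_1,\pm i\omega_2$ with $\omega_2>50\omega_1>0$. All other roots have negative real part.*

*(ii) $C_{22}=0$, while $C_{11},C_{12},C_{21}$ and $D$ have negative real parts. Moreover, $|d_1C_{11}+2|<0.4$.*

*(iii) The functions $\operatorname{Re}\ell_1,\operatorname{Re}\ell_2,\operatorname{Re}C_{22},\operatorname{Im}C_{22}$ are local coordinates in $(g,\tau,Q,q)$-space.*

The proof is in the Appendix. At this point each mode suppresses the other at cubic order, but the fast mode $w$ limits itself only at quintic order. This difference will allow nodes on different modes to decouple dynamically, although all the links are equal.

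### B. Reduction of the network

We use the center manifold theorem for retarded equations [17]. If an equilibrium of a smooth equation has no roots with positive real part, it has a locally invariant center manifold of any prescribed finite smoothness, including in the parameters. This manifold attracts nearby solutions exponentially. A compact set close to the equilibrium that is asymptotically stable within the manifold is asymptotically stable for the full equation.

Apply the theorem to Eq. (2) at the point of Lemma 1, with $\sigma=0$. The manifold has coordinates $(z_j,w_j)_{j=1}^N$. A symmetric cutoff in its construction makes it respect all permutations of the nodes.

No differentiability with respect to a delay is needed. A change of $\tau$ becomes a change of smooth coefficients when time is rescaled. The delay $\Theta$ occurs only in terms of order at least two in the state and $\sigma$, and all bounds are uniform for $\Theta$ in a compact interval.

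Remove the nonresonant terms through degree six. This transformation commutes with permutations, and at $\sigma=0$ it gives $N$ copies of Eq. (5). For an eigenvalue $\lambda_A$ of the adjacency matrix, the characteristic equation of the network is

$$
\Delta(s)=\sigma\big(\lambda_Ae^{-s\Theta}-N+1\big).
$$

The leading coupling terms in $\dot z_j$ and $\dot w_j$ are therefore

$$
\frac{\sigma}{d_1}\sum_{k\ne j}\big(e^{-i\omega_1\Theta}z_k-z_j\big),\qquad
\frac{\sigma}{d_2}\sum_{k\ne j}\big(e^{-i\omega_2\Theta}w_k-w_j\big).
$$

The remainder is $O(r^7+\sigma r^3+\sigma(\sigma+p)r)$, where $r$ is the size of the amplitudes and $p$ is the distance of $(g,\tau,Q,q)$ from the critical point.

Define $a>0$ by $a^4\operatorname{Re}D=-47/24$. By Lemma 1(iii), for any fixed real $\mu_1,\mu_2$, complex $c$ and positive $\sigma_0$, and all small $h>0$, we can arrange that

$$
\operatorname{Re}\ell_1=h\mu_1,\qquad \operatorname{Re}\ell_2=h^2\mu_2,\qquad C_{22}=hc,\qquad \sigma=h^2\sigma_0.\tag{6}
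$$

Substituting $z_j=\sqrt h\,Z_j$ and $w_j=a\sqrt h\,W_j$ gives

$$
\begin{aligned}
\dot Z_j={}&i\nu_1Z_j+h\big(\mu_1+C_{11}|Z_j|^2+a^2C_{12}|W_j|^2\big)Z_j\\
&+h^2\Big[\tilde P_1Z_j+k_1\sum_{k\ne j}Z_k\Big]+O(h^3),\\
\dot W_j={}&i\nu_2W_j+hC_{21}|Z_j|^2W_j\\
&+h^2\Big[\big(F(|W_j|^2)+|Z_j|^2\tilde P_2\big)W_j+k_2\sum_{k\ne j}W_k\Big]+O(h^3).
\end{aligned}\tag{7}
$$

Here $\nu_m=\operatorname{Im}\ell_m$, and the $\tilde P_m$ are polynomials in $|Z_j|^2,|W_j|^2$. From now on $C_{11},C_{12},C_{21},D$ denote their critical values. The remainders are $O(h^3)$ in $C^1$ on bounded sets, and

$$
k_m=\frac{\sigma_0e^{-i\omega_m\Theta}}{d_m},\qquad
F(I)=\mu_2-\frac{(N-1)\sigma_0}{d_2}+a^2cI+a^4DI^2.\tag{8}
$$

Any nonzero complex $k_2$ can be obtained from some $\sigma_0>0$ and $0\le\Theta<2\pi/\omega_2$. We can then prescribe $\operatorname{Re}F(0)$ and the complex number $F'(0)$ through $\mu_2$ and $c$.

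### C. Lorenz dynamics of the two singlets

Put $s=h^2t$ and let a prime denote $d/ds$. Two nodes that carry only the fast mode obey, at leading order and in a rotating frame,

$$
W_1'=F(|W_1|^2)W_1+k_2W_2,\qquad W_2'=F(|W_2|^2)W_2+k_2W_1.\tag{9}
$$

Write $F=G-i\Omega$ and use the freedom in Eq. (8) to choose

$$
\begin{aligned}
G(I)&=-\kappa-A(I-1)-B(I-1)^2,\\
\Omega(I)&=b_0+\frac{I-1}{2\eta}+b_2(I-1)^2,\\
k_2&=-(\kappa+iJ),\qquad J=-\frac1{2\eta}+\frac{\eta\rho}{2},
\end{aligned}\tag{10}
$$

with

$$
\kappa=\tfrac{25}{12},\qquad A=\tfrac43,\qquad B=\tfrac{47}{24},\qquad \rho=\tfrac{10745}{36}.
$$

The value of $B$ agrees with our choice of $a$. The number $b_2=-a^4\operatorname{Im}D$ is fixed, and $b_0$ affects only the common phase.

**Lemma 2.** *Modulo the common phase, Eq. (9) can be written as $v'=L_\eta(v)$ with $v\in\mathbb R^3$. On compact sets, $L_\eta=L+O(\eta)$ in $C^1$, where*

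$$
L(v)=\big(10(v_2-v_1),\ 28v_1-v_2-v_1v_3,\ v_1v_2-\tfrac83v_3\big).
$$

*For bounded $v$ we have $|W_1|=1+O(\eta)$ and $W_2=-W_1+O(\eta)$.*

*Proof.* Introduce the Stokes variables

$$
X=\tfrac12\big(|W_1|^2-|W_2|^2\big),\qquad S+iY=-W_1\overline{W_2}.
$$

The two intensities are $I_\pm=P\pm X$, where $P=(X^2+Y^2+S^2)^{1/2}$. With $G_\pm=G(I_\pm)$ and $\Omega_\pm=\Omega(I_\pm)$, Eq. (9) gives exactly

$$
\begin{aligned}
X'&=I_+G_+-I_-G_-+2JY,\\
Y'&=(G_++G_-)Y-(\Omega_+-\Omega_-)S-2JX,\\
S'&=(G_++G_-)S+(\Omega_+-\Omega_-)Y+2\kappa P.
\end{aligned}
$$

Set $X=\eta\xi_1$, $Y=-\eta^2\xi_2$ and $S=1-\eta^2\xi_3$. Then

$$
P=1+\eta^2\big(\tfrac12\xi_1^2-\xi_3\big)+O(\eta^4),\qquad \Omega_+-\Omega_-=\xi_1+O(\eta^3).
$$

Up to terms that are $O(\eta)$ in $C^1$, we obtain

$$
\begin{aligned}
\xi_1'&=-2(\kappa+A)\xi_1+\xi_2,\\
\xi_2'&=\rho\xi_1-2\kappa\xi_2-\xi_1\xi_3,\\
\xi_3'&=-2A\xi_3+\xi_1\xi_2+(A+2B-\kappa)\xi_1^2.
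\end{aligned}
$$

Here $2(\kappa+A)=41/6$ and $A+2B-\kappa=19/6$. The substitution

$$
\xi_1=v_1,\qquad \xi_2=10v_2-\tfrac{19}6v_1,\qquad \xi_3=10v_3
$$

turns this system into $v'=L(v)$. The last assertion follows from the scaling of $X,Y,S$. ∎

## IV. Stability analysis

### A. Persistence of expansion

We use the following result of Tucker [18] and of Morales, Pacifico and Pujals [19]; see also Sec. 2 of Ref. [20]. The flow $\mathcal L_s$ of $L$ has a compact, asymptotically stable attractor $\mathcal A$. Over $\mathcal A$ there is a continuous invariant splitting $\mathbb R^3=E^{ss}\oplus E^{cu}$, of dimensions one and two. For some $C,\lambda>0$ and all $s\ge0$,

$$
\begin{gathered}
\|D\mathcal L_s|_{E^{ss}}\|\le Ce^{-\lambda s},\qquad
\|D\mathcal L_s|_{E^{ss}}\|\,\|(D\mathcal L_s|_{E^{cu}})^{-1}\|\le Ce^{-\lambda s},\\
|\det D\mathcal L_s|_{E^{cu}}|\ge C^{-1}e^{\lambda s}.
\end{gathered}\tag{11}
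$$

The network also has two rapidly rotating phases, which feed back weakly on $v$. The next lemma allows for them.

**Lemma 3.** *There are a compact neighborhood $U$ of $\mathcal A$ with smooth boundary, and numbers $\delta,\lambda_0>0$, with these properties.*

*(i) At $v\in\partial U$, every vector within $\delta$ of $L(v)$ points strictly into $U$.*

*(ii) Suppose that $v(s)\in U$ and $|v'-L(v)|\le\delta$ for $s\ge0$. Let $M(s)$ be a continuous $5\times5$ matrix within $\delta$ of $\operatorname{diag}(DL(v(s)),0,0)$. Then the solution of $\Phi'=M\Phi$, $\Phi(0)=\mathrm{Id}$, satisfies*

$$
\liminf_{s\to\infty}s^{-1}\log\|\Phi(s)\|\ge\lambda_0.
$$

*Proof.* Let $E=E^{cu}\oplus\mathbb R^2$ and $\hat\Phi_s=\operatorname{diag}(D\mathcal L_s,1,1)$. The first two estimates in Eq. (11) show that $\|\hat\Phi_s|_{E^{ss}}\|\,\|(\hat\Phi_s|_E)^{-1}\|$ decays exponentially. The third shows that four-dimensional volume in $E$ grows exponentially.

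Extend the splitting continuously to a neighborhood of $\mathcal A$. Call a four-plane admissible at $v$ if it is the graph of a linear map $E(v)\to E^{ss}(v)$ of norm at most one. Volumes in admissible planes are uniformly comparable with the volumes of their projections to $E$. Hence there is a time $T$ such that, everywhere on $\mathcal A$, the map $\hat\Phi_T$ takes each admissible plane to a graph of norm at most $1/2$ and multiplies its volume by at least 3.

By compactness, sufficiently small changes in the linear map and in its two base points leave the image admissible and the volume factor at least 2. Take $U$ to be a small sublevel set of a smooth Lyapunov function for $\mathcal A$, and then take $\delta$ small. This gives (i).

By Gronwall's inequality, the preceding statement applies to the transition matrix of $M$ on each interval $[jT,(j+1)T]$. Iterating gives $\|\Phi(jT)\|^4\geq2^j$. Since $M$ is bounded, (ii) follows with $\lambda_0=(\log2)/(4T)$. ∎

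Now fix $\eta$ so small that $\|L_\eta-L\|_{C^1(U)}<\delta/4$, and that $|W_{1,2}|^2>1/2$ and $|W_1-W_2|>1$ for $v\in U$. Constants below may depend on $N$ and $\eta$, but not on $h$.

### B. A trapping region

Choose

$$
\mu_1=-\tfrac14a^2\operatorname{Re}C_{12}>0,\qquad r_0^2=-\frac{\mu_1}{\operatorname{Re}C_{11}}.
$$

We place the $n=N-2$ nodes $j\geq3$ near $|Z_j|=r_0$, $W_j=0$. For these nodes define the phases

$$
\theta_j=\frac{\operatorname{Im}(\overline{C_{11}}\log Z_j)}{\operatorname{Re}C_{11}}
=\arg Z_j-\frac{\operatorname{Im}C_{11}}{\operatorname{Re}C_{11}}\log|Z_j|.
$$

With this choice, the term $hC_{11}|Z_j|^2Z_j$ makes no contribution to $\dot\theta_j$.

Let $\vartheta_1$ be the mean of nearby lifts of the $\theta_j$, and put $\psi_j=\theta_j-\vartheta_1$ and $\vartheta_2=\arg W_1$. Collect the remaining variables in

$$
\zeta=\big(Z_1,\ Z_2,\ (|Z_j|-r_0)_{j\ge3},\ (W_j)_{j\geq3}\big).
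$$

Then $(\zeta,v,\psi,\vartheta)$, with $\sum_j\psi_j=0$, are coordinates on an open part of the center manifold. Equation (7) becomes

$$
\begin{aligned}
\zeta'&=h^{-1}\big[\mathcal D(v)\zeta+O(|\zeta|^2)\big]+O(1),\\
v'&=L_\eta(v)+\mathcal R_1,\\
\psi'&=K(\psi)+\mathcal R_2,\\
\vartheta'&=\nu(h)+\Psi(v,\psi)+\mathcal R_3,
\end{aligned}\tag{12}
$$

where $\mathcal R_m=O(|\zeta|^2/h+|\zeta|+h)$. The vector $\nu(h)$ is large but constant, and $K$ and $\Psi$ do not depend on $h$. The remainders may be differentiated once, with a $\zeta$-derivative lowering each positive power of $|\zeta|$ by one.

The operator $\mathcal D(v)$ multiplies each component of $\zeta$ by a scalar. The real parts of these scalars are

$$
\mu_1+a^2\operatorname{Re}C_{12}\,|W_{1,2}|^2,\qquad -2\mu_1,\qquad r_0^2\operatorname{Re}C_{21}.
$$

On $U$ they are all at most $-2\gamma$, for some $\gamma>0$. The imaginary parts contain the large constants $\nu_m/h$. These affect neither $|\zeta|$ nor $D_v\mathcal D$.

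The phase interaction is $K_j=H_j-n^{-1}\sum_{k\ge3}H_k$, where

$$
H_j=\sum_{k\ge3,\ k\ne j}\frac{\operatorname{Im}\big(\overline{C_{11}}k_1e^{i(\psi_k-\psi_j)}\big)}{\operatorname{Re}C_{11}}.
$$

Thus $K(0)=0$ and $DK(0)=-n\alpha\,\mathrm{Id}$, with

$$
\alpha=\frac{|C_{11}|^2}{\operatorname{Re}C_{11}}\operatorname{Re}\frac{\sigma_0e^{-i\omega_1\Theta}}{d_1C_{11}}.
$$

We have $0\le\omega_1\Theta<2\pi/50$. By Lemma 1(ii), the argument of the last fraction is within $\arcsin0.2+2\pi/50<\pi/2$ of $\pi$. Hence $\alpha>0$. Fix a small $\psi_0>0$ such that the symmetric part of $DK$ is at most $-(n\alpha/2)\mathrm{Id}$ for $|\psi|\le\psi_0$.

Consider the compact region

$$
\mathcal B=\{|\zeta|\le C_0h,\quad v\in U,\quad |\psi|\le\psi_0,\quad \vartheta\in\mathbb T^2\}.
$$

On the face $|\zeta|=C_0h$ we have $|\zeta|'\le-2\gamma C_0+O(C_0^2h)+C$, where $C$ does not depend on $C_0$. This is negative if $C_0$ is large and $h$ is then taken small. Throughout $\mathcal B$ we have $\mathcal R_m=O(h)$. Lemma 3(i) and the bound on $DK$ then show that the flow also points inward on the other faces.

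The maximal invariant set $\Lambda$ of $\mathcal B$ is therefore nonempty, compact and asymptotically stable in the center manifold. It lies within $O(\sqrt h)$ of the equilibrium, so the center manifold theorem gives part (a).

### C. The pattern of synchrony

Write $\chi=(v,\psi,\vartheta)$. On $\mathcal B$, Eq. (12) gives

$$
\frac{\partial\zeta'}{\partial\zeta}=\frac{\mathcal D}{h}+O(1),\qquad
\frac{\partial\zeta'}{\partial\chi}=O(1),\qquad
\frac{\partial\chi'}{\partial\zeta}=O(1),\qquad
\frac{\partial\mathcal R_m}{\partial\chi}=O(h).\tag{13}
$$

Exchange two nodes of the cluster in a solution lying in $\mathcal B$. The result is another solution in $\mathcal B$, with the same $v$ and $\vartheta$. Let $(\hat\zeta,\hat\psi)$ be the difference of the two solutions. Since $\mathcal B$ is convex in $(\zeta,\psi)$, Eq. (13) and the mean value theorem give, for small $h$,

$$
\begin{aligned}
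\tfrac12\big(|\hat\zeta|^2+|\hat\psi|^2\big)'
&\le-\frac\gamma h|\hat\zeta|^2-\frac{n\alpha}4|\hat\psi|^2+C|\hat\zeta||\hat\psi|\\
&\le-\frac{n\alpha}8\big(|\hat\zeta|^2+|\hat\psi|^2\big).
\end{aligned}
$$

A trajectory in $\Lambda$ stays in $\mathcal B$ for all negative times, so this difference must vanish. The center manifold respects permutations, and therefore nodes $3,\dots,N$ have identical histories.

For $t_1$ in the delay interval,

$$
y_j(t+t_1)=2\sqrt h\,\operatorname{Re}\big(Z_j(t)e^{i\omega_1t_1}+aW_j(t)e^{i\omega_2t_1}\big)+O(h).
$$

The cluster has $|Z_j|=r_0+O(h)$ and $W_j=O(h)$. The singlets have $Z_{1,2}=O(h)$, $|W_{1,2}|^2>1/2$ and $|W_1-W_2|>1$. The three histories are thus pairwise different, which proves (b).

By Eq. (7), the phase $\arg Z_j$ of the cluster advances at the rate $\omega_1+O(h)$. The phases $\arg W_{1,2}$ advance at the rate $\omega_2+O(h)$. This proves (d).

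### D. The largest Lyapunov exponent

Consider variations of a trajectory of $\Lambda$ that keep the cluster synchronized. They consist of a variation $\hat\zeta$ and a vector $V=(\hat v,b\hat\vartheta)\in\mathbb R^5$. We fix the weight $b>0$ so that $b\|D_v\Psi\|<\delta/4$. By Eq. (13),

$$
|\hat\zeta|'\le-\frac\gamma h|\hat\zeta|+C|V|,\qquad
V'=\big[M_0(s)+O(h)\big]V+O(1)\hat\zeta,\tag{14}
$$

where

$$
M_0=\begin{pmatrix}DL_\eta&0\\ bD_v\Psi&0\end{pmatrix}.
$$

The cone $|\hat\zeta|\le(2C/\gamma)h|V|$ is forward invariant for small $h$. Indeed, on its boundary the left side has derivative at most $-C|V|$, while the right side has derivative $O(h)|V|$.

The five-dimensional space of variations that starts at $\hat\zeta=0$ therefore remains a graph over $V$ with slope $O(h)$. On this space, Eq. (14) closes to

$$
V'=M(s)V,\qquad M=M_0+O(h).
$$

We also have $v'=L_\eta(v)+O(h)$. For small $h$, both hypotheses of Lemma 3(ii) hold along every trajectory in $\Lambda$.

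For fixed $h$, the coordinate norm of a tangent vector to the center manifold is uniformly equivalent to its norm as a history. The largest Lyapunov exponent of Eq. (1) is consequently at least $\omega_0h^2\lambda_0$. This proves (c).

Finally, change $(g,\tau,Q,q,\sigma)$ by less than $h^3$ and $\Theta$ by less than $h$. Such changes alter only the $O(h^3)$ remainder in Eq. (7), and they preserve the permutation symmetry. All the estimates remain valid. Since $\varepsilon=O(h^2)$ is positive and small, we obtain the required open set of parameters. ∎

## V. Coexistence with global synchrony

Hart et al. found that their chimeras tend to occur where several synchronization patterns are stable [4]. The states constructed here also coexist with another pattern.

To see this, repeat Secs. IV B and IV C with all $N$ nodes near $|Z_j|=r_0$, $W_j=0$, omitting the variables $v$ and $\vartheta_2$. The same estimates give an asymptotically stable, globally synchronized oscillation at the same parameters. By symmetry it coexists with $\binom N2$ disjoint copies of $\Lambda$, one for each choice of the singlets. A four-node network thus has at least six stable chaotic chimeras alongside global synchrony.

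This does not show that multistability is necessary for chimeras, and there is numerical evidence that it is not [5].

## VI. Discussion

The theorem strengthens the stability calculations of Ref. [4] in three ways. It replaces a numerical transverse exponent by nonlinear stability in the full phase space. It establishes a positive Lyapunov exponent on every trajectory of the state, throughout an open set of parameters. It also holds for every $N\ge4$.

The proof identifies a specific role for the two delays. Their difference sets the phases of $k_1$ and $k_2$. Because the two frequencies are far apart, one delay difference makes the coupling synchronizing for the slow mode and almost purely reactive for the fast mode. The first effect holds the cluster together, and the second produces the Lorenz dynamics.

The formulas in the Appendix and Eq. (10) place the parameters near

$$
\beta\approx1.02,\qquad \phi_0\approx0.71,\qquad \omega_L/\omega_H\approx3.3\times10^3,\qquad \omega_L\tau_f\approx50,\qquad \tau_c/\tau_f\approx1.8,
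$$

with weak coupling. This is a regime close to the onset of oscillation. The theorem does not cover the operating point of the experiment, where $\beta=3.8$ and an uncoupled node is already chaotic.

There are other limitations. The two singlets stay close to antiphase, and their chaos is a slow, small modulation of amplitude and phase. We have not estimated the size of the parameter region, which depends on $N$, or shown that $\Lambda$ contains a dense orbit. The argument relies on Tucker's computer-assisted theorem, although all the new calculations can be checked by hand. A corresponding proof for arbitrarily many singlets, or at high gain, remains to be found.

## Appendix: Calculation of the normal form coefficients

This appendix proves Lemma 1. For $\nu>0$ write

$$
\Delta(i\nu)=g^{-1}m(\nu)e^{i\Gamma(\nu)}-1,
$$

where

$$
m(\nu)=\sqrt{1+Q^2(\nu-1/\nu)^2},\qquad \Gamma(\nu)=\nu\tau+\arctan\big[Q(\nu-1/\nu)\big].
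$$

Note that $\Gamma'>0$.

**The critical point.** For $0<\varphi<\pi/4$ and $\omega>1$, set

$$
Q=\frac{\tan\varphi}{\omega-1/\omega},\qquad \tau=\frac{2\pi-\varphi}{\omega},\qquad g=\sec\varphi.\tag{A1}
$$

Then $m(\omega)=m(1/\omega)=g$ and $\Gamma(\omega)=2\pi$, so $\Delta(i\omega)=0$. Define

$$
\Xi_1=\varphi(1+\omega^2)-2\pi,\qquad \Xi_2=(4\omega^2-1)\tan^2\varphi-3.
$$

Direct substitution gives

$$
\Gamma(1/\omega)=-\frac{\Xi_1}{\omega^2},\qquad
Q\Big(2\omega-\frac1{2\omega}\Big)-\tan2\varphi=-\frac{\Xi_2\tan\varphi}{2(\omega^2-1)(1-\tan^2\varphi)}.\tag{A2}
$$

The equations $\Xi_1=\Xi_2=0$ reduce to

$$
\varphi\big(2+3/\sin^2\varphi\big)=8\pi.
$$

The left side exceeds $25.2$ at $\varphi=0.12$ and is below $25$ at $\varphi=0.122$. Since $8\pi=25.13\ldots$, there is a solution between these values. Fix one. It has $50<\omega^2<52$, $Q<0.018$ and $\tau=\varphi\omega$.

Put $\omega_1=1/\omega$ and $\omega_2=\omega$. By Eq. (A2), $\Gamma(\omega_1)=0$ and $\Gamma(2\omega)=4\pi$. Thus $i\omega_1$ is a root and $\Delta(2i\omega)$ is real. We complete the choice of the critical point by taking $q>0$ with

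$$
q^2=\Delta(2i\omega)=\frac{\cos\varphi}{\cos2\varphi}-1\in(0,\,0.023).\tag{A3}
$$

**The spectrum.** The equality $m(\nu)=g$ holds only at $\omega_1$ and $\omega_2$, so there are no other imaginary roots. These roots are simple, because

$$
d_m=\tau+\frac{Q(1+\omega_m^{-2})}{1+iQ(\omega_m-1/\omega_m)}\ne0,\qquad |\arg d_m|\le\varphi.\tag{A4}
$$

Now lower the gain to $\tilde g\in[0,g)$ in the characteristic equation $Qs^2+s+Q=\tilde gse^{-s\tau}$. Zero is never a root. A root $i\nu$ with $\nu>0$ would require $m(\nu)=\tilde g<g$, and hence $\omega_1<\nu<\omega_2$. On that interval $0<\Gamma(\nu)<2\pi$, so the phase condition fails.

At $\tilde g=0$ the roots are stable, and roots in the right half-plane are uniformly bounded. By continuity there is no root with positive real part for $\tilde g\le g$. This proves (i).

**The cubic coefficients.** For one node, Eq. (2) reads $\Delta(d/dt)x=f(x)-x$ at nonzero frequencies, and the filter removes the zero frequency. A nonresonant term of frequency $\nu$ in $f(x)-x$ therefore produces a response multiplied by $R(\nu)=1/\Delta(i\nu)$. A resonant term, divided by $d_m$, gives a normal form coefficient. From Eq. (3),

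$$
\begin{aligned}
d_1C_{11}&=-2+2q^2R(2\omega_1),\\
d_2C_{22}&=-2+2q^2R(2\omega_2),\\
d_1C_{12}&=-4+4q^2\big[R(\omega_1+\omega_2)+R(\omega_1-\omega_2)\big],\\
d_2C_{21}&=-4+4q^2\big[R(\omega_2+\omega_1)+R(\omega_2-\omega_1)\big].
\end{aligned}\tag{A5}
$$

Equation (A3) gives $C_{22}=0$.

For $\nu>1$ we have $\tau<\Gamma'(\nu)<\tau+2Q<2\tau$. Since $\omega_1\tau=\varphi$, it follows that

$$
\varphi<|\Gamma(\omega_2\pm\omega_1)-2\pi|<2\varphi.
$$

Also $\Gamma(2\omega_1)=2\varphi-\arctan[Q(\omega/2-2/\omega)]$ lies in $(\varphi,2\varphi)$. At all three frequencies,

$$
|\Delta|\ge|\sin\Gamma|>0.119,\qquad\text{so}\qquad q^2|R|<0.2.
$$

Using $R(-\nu)=\overline{R(\nu)}$, we conclude that

$$
|d_1C_{11}+2|<0.4,\qquad |d_1C_{12}+4|<1.6,\qquad |d_2C_{21}+4|<1.6.
$$

Since $\arcsin0.4+\varphi<\pi/2$, Eq. (A4) shows that $C_{11}$, $C_{12}$ and $C_{21}$ have negative real parts.

**The quintic coefficient.** Because $C_{22}=0$, the amplitude of the fast mode changes only at fifth order in a frame rotating at frequency $\omega$. Its derivative therefore does not enter the lower-order harmonics. Taking this amplitude $r$ to be real, write

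$$
x=re^{i\omega t}+\big(r^2/q+p_2r^4\big)e^{2i\omega t}+p_3r^3e^{3i\omega t}+\text{c.c.}+\cdots.
$$

The leading second harmonic follows from Eq. (A3). Balancing the third harmonic at order $r^3$ and the second at order $r^4$ gives

$$
\Delta(3i\omega)\,p_3=\frac43,\qquad q^2p_2=2qp_3-\frac4q-\frac{4q}3.
$$

The coefficient of $r^5e^{i\omega t}$ in $f(x)-x$ has one contribution from each of $x^2,x^3,x^4,x^5$. In that order,

$$
d_2D=(2qp_2+2p_3)-\Big(2p_3+\frac4{q^2}\Big)-\frac{16}3+\frac43
=-\frac{12}{q^2}-\frac{20}3+\frac{16}{3\Delta(3i\omega)}.
$$

Now $|\Delta(3i\omega)|\ge m(3\omega)/g-1>m(2\omega)/g-1=q^2$. The last term thus has modulus less than $\frac49\cdot12/q^2$. Since $\arcsin(4/9)+\varphi<\pi/2$, we obtain $\operatorname{Re}D<0$. This proves (ii).

**Independence of the parameters.** We have $\partial_g\operatorname{Re}\ell_2=\operatorname{Re}[1/(gd_2)]>0$. The set $\operatorname{Re}\ell_2=0$ is therefore a smooth hypersurface. By Eq. (A1) and $\Gamma'>0$, it has local coordinates $(\varphi,\omega,q)$.

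On this hypersurface $\Delta(i/\omega)=e^{-i\Xi_1/\omega^2}-1$. To first order in $\Xi_1$,

$$
\ell_1=\frac i\omega+\frac{i\,\Xi_1}{\omega^2d_1}.
$$

Equation (A4) gives $\operatorname{Im}d_1\neq0$, so $\operatorname{Re}\ell_1$ is a nonvanishing smooth multiple of $\Xi_1$.

The formula for $d_2C_{22}$ in Eq. (A5) holds throughout the hypersurface. By Eq. (A2), its imaginary part is a nonvanishing smooth multiple of $\Xi_2$. Its real part has a nonzero derivative in $q$. Neither $\Xi_1$ nor $\Xi_2$ depends on $q$, and

$$
\det\frac{\partial(\Xi_1,\Xi_2)}{\partial(\varphi,\omega^2)}
=2\tan\varphi\,\sec^2\varphi\,\big[(1+\omega^2)\sin2\varphi-(4\omega^2-1)\varphi\big]<0.
$$

Hence $(\operatorname{Re}\ell_1,\operatorname{Re}\ell_2,d_2C_{22})$ has real rank four at the critical point. Since $C_{22}=0$ there, dividing the last component by $d_2$ does not change the rank. This proves (iii). ∎
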